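# A short proof, and a correction, of the homogenization theorem for thin domains with varying period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrieta and Villanueva-Pesqueira studied the Neumann problem in the thin domain $0<y<\varepsilon G(x,x/\varepsilon)$, where $G(x,\cdot)$ has a variable period $l(x)$. We give a short proof of their homogenization theorem under their hypotheses, after a necessary correction of its statement. The proof subtracts from the solution its average over the flat bottom strip, which produces the corrector by an explicit formula. The correction is that the cell problem must use the local wavelength $1/|(x/l(x))'|$ in place of $l(x)$. We show that the statement is false without this change.

## 1. Introduction

Let $I=(0,1)$. We make the assumptions of [1].

* $l\in C^1([0,1])$ and $0<l_0\le l<l_1$.
* $G\in C^1(I\times\mathbb R)$, $0<G_0\le G\le G_1$, and $G(x,\cdot)$ is $l(x)$-periodic.
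* The function $h(x)=x/l(x)$ has finite level sets, and $h'\neq0$ almost everywhere.

Thus $h$ need not be monotone and may have infinitely many critical points. Put
$$R^\varepsilon=\{(x,y):x\in I,\ 0<y<\varepsilon G(x,x/\varepsilon)\},\qquad \langle v,w\rangle_\varepsilon=\frac1\varepsilon\int_{R^\varepsilon}v\cdot w,$$
and let $\|\cdot\|_\varepsilon$ be the associated norm. Given $f^\varepsilon\in L^2(R^\varepsilon)$, let $u^\varepsilon\in H^1(R^\varepsilon)$ solve $-\Delta u^\varepsilon+u^\varepsilon=f^\varepsilon$ with the homogeneous Neumann condition:
$$\langle\nabla u^\varepsilon,\nabla v\rangle_\varepsilon+\langle u^\varepsilon,v\rangle_\varepsilon=\langle f^\varepsilon,v\rangle_\varepsilon\qquad\text{for all }v\in H^1(R^\varepsilon).\tag{1}$$
Throughout, $\varepsilon$ runs through a sequence tending to $0$.

### Previous results

For purely periodic boundaries, see [4]. Arrieta and Pereira [5] treated variable amplitude and constant period. They used extension operators, oscillating test functions, approximation by piecewise periodic domains, and a domain perturbation estimate uniform in $\varepsilon$. Pereira and Silva [6] obtained correctors. Also for constant period, Pettersson [7] gave a shorter treatment of problems of this type by two-scale convergence with respect to measures. It relies on a compactness lemma for gradients whose proof is omitted there.

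For variable period, the reference result is Theorem 5.1 of Arrieta and Villanueva-Pesqueira [1], announced in [2] for $h'>0$. It gives the weak limits of the unfolded solution and gradient, a two-scale system, and a one-dimensional limit equation. It rests on a compactness theorem [1, Theorem 4.11]. That theorem uses an asymptotic analysis of the partition, further convergence propositions, an auxiliary boundary value problem, an estimate on the oscillating boundary, and a Helmholtz decomposition on cells depending on $x$.

### What is new

**A simpler proof.** Two short lemmas replace this machinery. The first follows from the mean value theorem. The second follows from the splitting
$$u^\varepsilon=m_\varepsilon(x)+\varepsilon w^\varepsilon(x,y),$$
where $m_\varepsilon$ is the average over $0<y<\varepsilon G_0$. The corrector is a multiple of the weak limit of the unfolded $w^\varepsilon$, plus a primitive in one variable. The proof needs no Helmholtz decomposition, boundary integral, extension operator, or regularity of the cell solution. It also gives strong convergence, and hence the corrected form of parts (i) and (ii) of the corrector theorem [1, Theorem 6.3].

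**A correction.** Theorem 5.1 of [1] is false as printed, even for smooth data with $h'>0$ (Section 6). Two changes are needed:

* The boundary oscillates near $x$ with wavelength $\varepsilon/|h'(x)|$, not $\varepsilon l(x)$. This changes the cell problem and the effective coefficient.
* Where $h'<0$, the limit cell must be reflected.

With these changes we prove every assertion of the theorem, with no additional hypothesis. For constant $l$ nothing changes. All references to [1] concern the arXiv text. I have not compared the journal text, and I know of no published correction.

**Credit.** The unfolding method is that of [9], and we use the operator of [1] in rescaled variables. Subtracting a transverse average is standard in dimension reduction. I recall the average over the flat strip from [3], where it serves to prove strong convergence in the periodic case. The integration by parts applied to $w^\varepsilon$ is the classical argument for sequences with $w^\varepsilon$ and $\varepsilon\nabla w^\varepsilon$ bounded [8]. The two-scale test functions and the final energy argument are standard, and a nonlinear phase is the usual WKB device. No result of these papers is assumed.

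## 2. The theorem

We use a cell of unit width. Section 5 restates the result in the variables of [1].

The set $J=\{x\in I:h'(x)\ne0\}$ is open and has full measure. On $J$ define
$$\sigma=\operatorname{sign}h',\qquad \theta=\sigma h,\qquad \lambda=\frac1{|h'|},\qquad g(x,s)=G\big(x,\sigma(x)l(x)s\big).$$
The sign $\sigma$ is locally constant, $1/\lambda$ is bounded, $g$ is $1$-periodic in $s$, and
$$\theta'=1/\lambda>0,\qquad G(x,x/\varepsilon)=g\big(x,\theta(x)/\varepsilon\big).\tag{2}$$

Let $\mathbb T=\mathbb R/\mathbb Z$ and
$$Q=J\times\mathbb T\times(0,G_1),\qquad Z=\{(x,s,z)\in Q:z<g(x,s)\}.$$
Write $\chi$ for the indicator of the open set $Z$. The section $Z_x$ is a bounded connected $C^1$ domain in the cylinder $\mathbb T\times\mathbb R$. Periodicity is therefore built into $H^1(Z_x)$, and restrictions of functions in $C^1(\mathbb T\times[0,G_1])$ are dense in that space. Put
$$e_1=(1,0),\qquad D=(\partial_s,\ \lambda(x)\partial_z),\qquad \mathcal V=\{U\in L^2(Z):DU\in L^2(Z)^2\}.$$
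By Fubini's theorem, $U(x,\cdot)\in H^1(Z_x)$ for a.e. $x$ whenever $U\in\mathcal V$.

**Unfolding.** Cut $I$ at the finitely many points where $h\in\varepsilon\mathbb Z$. This is the $l(x)$-partition of [1]. If $[a,b)$ is the piece containing $x$ and $0\le s<1$, set
$$t_\varepsilon(x,s)=a+s(b-a),\qquad T_\varepsilon v(x,s,z)=v\big(t_\varepsilon(x,s),\varepsilon z\big),$$
where $v$ is extended by zero outside $R^\varepsilon$. A change of variables on each piece gives
$$\int_{J\times\mathbb T}\varphi\circ t_\varepsilon=\int_I\varphi,\qquad \int_QT_\varepsilon v\;T_\varepsilon w=\langle v,w\rangle_\varepsilon\tag{3}$$
for $\varphi\in L^1(I)$ and $v,w\in L^2(R^\varepsilon)$.

**The cell problem.** Fix $x\in J$. By the Poincaré and Lax–Milgram theorems, there is a unique $N=N(x,\cdot)\in H^1(Z_x)$ of mean zero such that
$$\int_{Z_x}(e_1-DN)\cdot D\Phi=0\qquad\text{for all }\Phi\in H^1(Z_x).\tag{4}$$
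Set $r(x)=\int_{Z_x}(1-\partial_sN)$ and $p(x)=|Z_x|$.

**Theorem.** *Suppose that $\|f^\varepsilon\|_\varepsilon$ is bounded and, after passing to a subsequence, that $T_\varepsilon f^\varepsilon\rightharpoonup F$ in $L^2(Q)$. Then there are $u\in H^1(I)$ and $U\in\mathcal V$, with $\int_{Z_x}U=0$ for a.e. $x$, such that $\|u^\varepsilon-u\|_\varepsilon\to0$ and*
$$T_\varepsilon u^\varepsilon\to\chi u,\qquad T_\varepsilon\nabla u^\varepsilon\to\chi\,(u'e_1+DU)\qquad\text{strongly in }L^2(Q).\tag{5}$$
*The pair $(u,U)$ is the unique pair in this class satisfying*
$$\int_Z\Big[(u'e_1+DU)\cdot(\phi'e_1+D\Psi)+u\phi\Big]=\int_ZF\phi\qquad\text{for all }\phi\in H^1(I),\ \Psi\in\mathcal V.\tag{6}$$
*Equivalently, $U=-u'N$ and $u$ is the unique weak solution of*
$$-(ru')'+pu=f_0\ \text{ in }I,\qquad u'(0)=u'(1)=0,\qquad\text{where } f_0(x)=\int_{Z_x}F.\tag{7}$$

In these variables, the statement printed in [1] has $l$ in place of $\lambda$, $+1$ in place of $\sigma$, and weak convergence in (5).

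## 3. Two lemmas

For a function $\Phi$ on $Q$, define $\Phi^\varepsilon$ on $R^\varepsilon$ by
$$\Phi^\varepsilon(x,y)=\Phi\big(x,\theta(x)/\varepsilon,y/\varepsilon\big)$$
when $x\in J$, and by $0$ otherwise. If $\Phi\in C^1_c(J\times\mathbb T\times[0,G_1])$, then $\Phi^\varepsilon\in C^1(\overline{R^\varepsilon})$, and the chain rule gives
$$\varepsilon\nabla\Phi^\varepsilon=(\lambda^{-1}D\Phi)^\varepsilon+\varepsilon(\partial_x\Phi)^\varepsilon e_1.\tag{8}$$
The last term is $O(\varepsilon)$ uniformly.

**Lemma 1.** *We have $t_\varepsilon(x,s)\to x$ on $J\times\mathbb T$. If $\Phi$ is bounded and continuous on $Q$, then $T_\varepsilon\Phi^\varepsilon\to\chi\Phi$ almost everywhere and in $L^2(Q)$.*

*Proof.* Fix $x\in J$ and $s\in[0,1)$. Let $[a,b)$ be the piece containing $x$, and let $t=t_\varepsilon(x,s)$. Since $\theta$ is strictly increasing near $x$, we have $a,b\to x$, and for small $\varepsilon$ we have $\theta(a)\in\varepsilon\mathbb Z$ and $\theta(b)=\theta(a)+\varepsilon$. By the mean value theorem there are $c_1,c_2\in[a,b]$ such that, modulo $1$,
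$$\frac{\theta(t)}\varepsilon\equiv\frac{\theta(t)-\theta(a)}{\theta(b)-\theta(a)}=s\,\frac{\theta'(c_1)}{\theta'(c_2)}\longrightarrow s.$$
By (2), $T_\varepsilon\Phi^\varepsilon(x,s,z)=(\chi\Phi)(t,\theta(t)/\varepsilon,z)$. This tends to $(\chi\Phi)(x,s,z)$ whenever $z\ne g(x,s)$. Dominated convergence finishes the proof. ∎

In particular, $\chi_\varepsilon:=T_\varepsilon1\to\chi$ boundedly and almost everywhere. Since $T_\varepsilon v=\chi_\varepsilon T_\varepsilon v$, every weak limit of unfolded functions vanishes outside $Z$. Also, by (3), for bounded continuous $\Phi$,
$$T_\varepsilon v^\varepsilon\rightharpoonup V\quad\Longrightarrow\quad\langle v^\varepsilon,\Phi^\varepsilon\rangle_\varepsilon\to\int_ZV\Phi.\tag{9}$$

**Lemma 2.** *Let $v^\varepsilon\in H^1(R^\varepsilon)$, with $\|v^\varepsilon\|_\varepsilon+\|\nabla v^\varepsilon\|_\varepsilon$ bounded. Then there are $u\in H^1(I)$ and $U\in\mathcal V$, with $\int_{Z_x}U=0$ for a.e. $x$, such that along a subsequence*
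$$\|v^\varepsilon-u\|_\varepsilon\to0,\qquad T_\varepsilon v^\varepsilon\to\chi u,\qquad T_\varepsilon\nabla v^\varepsilon\rightharpoonup\chi\,(u'e_1+DU)\quad\text{in }L^2(Q).$$

*Proof.* The domain $R^\varepsilon$ contains the rectangle $I\times(0,\varepsilon G_0)$. Write
$$v^\varepsilon=m_\varepsilon+\varepsilon w^\varepsilon,\qquad m_\varepsilon(x)=\frac1{\varepsilon G_0}\int_0^{\varepsilon G_0}v^\varepsilon(x,y)\,dy.$$
By the Cauchy–Schwarz inequality, $m_\varepsilon$ is bounded in $H^1(I)$. Each vertical section of $R^\varepsilon$ is an interval of length at most $\varepsilon G_1$, and on almost every section $|v^\varepsilon-m_\varepsilon|\le\int|\partial_yv^\varepsilon|\,dy$. Hence
$$\|w^\varepsilon\|_\varepsilon\le G_1\|\partial_yv^\varepsilon\|_\varepsilon.$$

Using (3), choose a subsequence along which $m_\varepsilon\to u$ weakly in $H^1(I)$ and uniformly, and
$$m_\varepsilon'\circ t_\varepsilon\rightharpoonup\beta\ \text{ in }L^2(J\times\mathbb T),\qquad T_\varepsilon w^\varepsilon\rightharpoonup w,\quad T_\varepsilon\nabla v^\varepsilon\rightharpoonup\xi\ \text{ in }L^2(Q).$$
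Then $\|v^\varepsilon-u\|_\varepsilon\to0$. Since $u$ is bounded and continuous, Lemma 1 and (3) give $T_\varepsilon v^\varepsilon\to\chi u$. It remains to identify $\xi$ on $Z$.

*The average.* For $\phi\in C([0,1])$, (3) gives
$$\int_Im_\varepsilon'\phi=\int_{J\times\mathbb T}(m_\varepsilon'\circ t_\varepsilon)(\phi\circ t_\varepsilon).$$
In the limit, $\int_Iu'\phi=\int_{J\times\mathbb T}\beta\phi$, so $\int_{\mathbb T}\beta\,ds=u'$. Therefore
$$B(x,s)=\int_0^s\big(\beta(x,\tau)-u'(x)\big)\,d\tau$$
is $1$-periodic in $s$. It belongs to $\mathcal V$, and $DB=(\beta-u')e_1$.

*The remainder.* We have
$$T_\varepsilon(\varepsilon\nabla w^\varepsilon)=T_\varepsilon\nabla v^\varepsilon-\chi_\varepsilon\,(m_\varepsilon'\circ t_\varepsilon)\,e_1\rightharpoonup\xi-\chi\beta e_1.$$
If $\Phi\in C_c^1(Z)$, then $\Phi^\varepsilon$ has compact support in $R^\varepsilon$, so
$$\frac1\varepsilon\int_{R^\varepsilon}(\varepsilon\nabla w^\varepsilon)\,\Phi^\varepsilon=-\frac1\varepsilon\int_{R^\varepsilon}w^\varepsilon\,(\varepsilon\nabla\Phi^\varepsilon).$$
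By (8) and (9), the limit of this identity is
$$\int_Z(\xi-\beta e_1)\,\Phi=-\int_Z\frac w\lambda\,D\Phi.$$
Since $\lambda$ depends only on $x$, this says that $D(w/\lambda)=\xi-\beta e_1$ in $Z$. As $1/\lambda$ is bounded, $w/\lambda\in\mathcal V$.

Thus
$$U=w/\lambda+B$$
belongs to $\mathcal V$ and satisfies $\xi=u'e_1+DU$ in $Z$. Finally, subtract from $U$ its mean over $Z_x$, which is a function in $L^2(I)$. ∎

## 4. Proof of the theorem

**Step 1: problem (7) is well posed.** By (4),
$$r(x)=\int_{Z_x}|e_1-DN|^2=\min_{\Phi\in H^1(Z_x)}\int_{Z_x}|e_1-D\Phi|^2.\tag{10}$$
Taking $\Phi=0$ gives $r\le p\le G_1$. For any $\Phi$ and a.e. $z<G_0$, periodicity gives $\int_{\mathbb T}(1-\partial_s\Phi)^2ds\ge1$, so $r\ge G_0$.

The infimum in (10) may be taken over $\Phi\in C^1(\mathbb T\times[0,G_1])$. For each such $\Phi$ the integral is continuous in $x\in J$. Hence $r$ is upper semicontinuous on $J$, and so measurable. By the Lax–Milgram theorem, (7) has a unique weak solution.

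**Step 2: passage to the limit.** Taking $v=u^\varepsilon$ in (1) bounds $\|u^\varepsilon\|_\varepsilon$ and $\|\nabla u^\varepsilon\|_\varepsilon$. Lemma 2 gives a subsequence and a pair $(u,U)$. Put $\xi=u'e_1+DU$.

Take $v=\phi(x)$ in (1), with $\phi\in C^1([0,1])$. By (9),
$$\int_Z(\xi_1\phi'+u\phi)=\int_ZF\phi.\tag{11}$$
By density this holds for all $\phi\in H^1(I)$.

Next take $v=\varepsilon(\eta\Phi)^\varepsilon$, with $\eta\in C_c^1(J)$ and $\Phi\in C^1(\mathbb T\times[0,G_1])$. The terms of (1) without gradients are $O(\varepsilon)$. By (8) and (9),
$$\int_Z\lambda^{-1}\eta\;\xi\cdot D\Phi=0.$$
Let $\eta$ vary, and let $\Phi$ run through a countable dense subset of $C^1(\mathbb T\times[0,G_1])$. It follows that, for a.e. $x$,
$$\int_{Z_x}\xi\cdot D\Phi=0\qquad\text{for all }\Phi\in H^1(Z_x).\tag{12}$$
Put $\Phi=\Psi(x,\cdot)$, integrate in $x$, and add (11). This gives (6).

**Step 3: identification and uniqueness.** Let $(u,U)$ be any solution of (6) with $\int_{Z_x}U=0$. Taking $\Psi=0$ gives (11). Taking $\phi=0$ and $\Psi=\eta\Phi$ gives (12), as above. By uniqueness in the cell problem, (12) means that $U=-u'N$. Then $\int_{Z_x}\xi_1=ru'$, and (11) is the weak form of (7).

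Hence (6) has exactly one solution in the stated class, and it is the one described by (7). In particular, the subsequence in Step 2 was not needed.

**Step 4: strong convergence.** We already know that $T_\varepsilon u^\varepsilon\to\chi u$ strongly. By (3), (1), and (6) with $(\phi,\Psi)=(u,U)$,
$$\int_Q|T_\varepsilon\nabla u^\varepsilon|^2=\langle f^\varepsilon-u^\varepsilon,u^\varepsilon\rangle_\varepsilon\longrightarrow\int_Z(F-u)u=\int_Z|\xi|^2.$$
Weak convergence and convergence of the norms give (5). ∎

## 5. The theorem in the variables of [1]

Regard functions on $Q$ as functions on $I\times\mathbb R\times(0,G_1)$ that vanish for $s\notin[0,1)$. For a measurable function $c(x)$ lying between two positive constants, put
$$S_cV(x,y_1,y_2)=V(x,y_1/c(x),y_2).$$
The unfolding operator of [1] is exactly $\mathcal T_\varepsilon=S_{l_\varepsilon}T_\varepsilon$, where $l_\varepsilon(x)=l(t_\varepsilon(x,0))$. By Lemma 1, $l_\varepsilon\to l$ almost everywhere.

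On $L^2$ we have $S_c^{-1}=S_{1/c}$ and $S_c^*=cS_{1/c}$. The operators $S_{l_\varepsilon}$, their inverses, and the adjoints of both are uniformly bounded. They converge strongly to the corresponding operators for $l$, by dominated convergence on continuous compactly supported functions and then by density. Hence $T_\varepsilon v^\varepsilon\to V$ weakly, or strongly, if and only if $\mathcal T_\varepsilon v^\varepsilon\to S_lV$ in the same sense.

Define
$$\gamma=\frac\lambda l=\Big|1-\frac{xl'}{l}\Big|^{-1},\qquad Y^*(x)=\{0<y_1<l(x),\ 0<y_2<G(x,\sigma(x)y_1)\},$$
and let $W=\{(x,y_1,y_2):x\in J,\ (y_1,y_2)\in Y^*(x)\}$. Substitute
$$\hat f=S_lF,\qquad u_1=S_lU,\qquad X=l\,S_lN,\qquad \psi=l\,S_l\Psi.$$
The theorem now says that $u_1\in L^2(I;H^1_\#(Y^*(x)))$, where $\#$ denotes $l(x)$-periodicity in $y_1$, and that
$$\mathcal T_\varepsilon u^\varepsilon\to u\,\mathbf 1_W,\qquad \mathcal T_\varepsilon\partial_xu^\varepsilon\to(u'+l\,\partial_{y_1}u_1)\mathbf 1_W,\qquad \mathcal T_\varepsilon\partial_yu^\varepsilon\to\gamma\,l\,\partial_{y_2}u_1\,\mathbf 1_W$$
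strongly in $L^2$. System (6) becomes
$$\int_W\Big[\Big(\frac{u'}l+\partial_{y_1}u_1\Big)(\phi'+\partial_{y_1}\psi)+\gamma^2\,\partial_{y_2}u_1\,\partial_{y_2}\psi+\frac{u\phi}l\Big]=\int_W\frac{\hat f\phi}l.$$
Here $u_1$ and $\psi$ lie in $L^2(I;H^1_\#(Y^*(x)))$, with $\gamma\,\partial_{y_2}u_1$ and $\gamma\,\partial_{y_2}\psi$ in $L^2(W)$. Moreover $u_1=-Xu'/l$, and the coefficients in (7) are
$$r=\frac1l\int_{Y^*(x)}(1-\partial_{y_1}X),\qquad p=\frac{|Y^*(x)|}l,\qquad f_0=\frac1l\int_{Y^*(x)}\hat f.$$
The function $X$ is the periodic, mean-zero weak solution of
$$\partial_{y_1}^2X+\gamma^2\partial_{y_2}^2X=0\ \text{ in }Y^*(x),\qquad n_1\partial_{y_1}X+\gamma^2n_2\partial_{y_2}X=n_1\ \text{ on the top and bottom},$$
where $n$ is the outer normal.

Setting $\gamma=\sigma=1$ in these formulas gives those of [1, Theorem 5.1]. These are the actual values when $l$ is constant.

## 6. The correction is necessary

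This section is not used in the proof above. For $x\in J$ and $\mu>0$, put
$$\rho(x,\mu)=\min_{\Phi\in H^1(Z_x)}\int_{Z_x}\big[(1-\partial_s\Phi)^2+\mu^2(\partial_z\Phi)^2\big].$$
Reflecting the cell does not change $\rho$, as one sees by replacing $\Phi(s,z)$ with $-\Phi(-s,z)$. By (10), the true coefficient is $\rho(x,\lambda(x))$. The coefficient printed in [1] is $\rho(x,l(x))$.

**Lemma 3.**

(a) *If $G(x,\cdot)$ is constant, so is $\rho(x,\cdot)$. Otherwise $\rho(x,\cdot)$ is strictly increasing.*

(b) *Let $f_0(x)=xp(x)$. If the same $u$ solves (7) with two measurable coefficients $r_1,r_2:I\to[G_0,G_1]$, then $r_1=r_2$ a.e.*

*Proof.* (a) For a flat cell, $\Phi=0$ is a minimizer for every $\mu$. In general, let $\mu<\nu$ and let $M$ be a minimizer for $\nu$. Then
$$\rho(x,\mu)\le\rho(x,\nu)-(\nu^2-\mu^2)\int_{Z_x}(\partial_zM)^2.$$
So it suffices to show that $\partial_zM=0$ forces the cell to be flat.

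Suppose $M=M(s)$. Test its Euler equation with $\varphi(s)$ and with $z\varphi(s)$, for $\varphi\in C^1(\mathbb T)$. This shows that $(1-M')g$ and $(1-M')g^2$ are both constant in $s$. The first constant is nonzero, because $\int_{\mathbb T}(1-M')=1$. Hence $g(x,\cdot)$ is constant.

(b) Both $r_1u'$ and $r_2u'$ equal
$$q(x)=\int_0^xp(t)(u(t)-t)\,dt.$$
The derivative of an absolutely continuous function vanishes a.e. on its zero set. Almost everywhere on $\{q=0\}$ we therefore have $q'=0$, then $u(x)=x$, and then $u'=1$. But $u'=q/r_1=0$ there. So this set is null, $u'\ne0$ a.e., and $r_1=r_2$ a.e. ∎

Take $f^\varepsilon(x,y)=x$. By Lemma 1, $F=\chi x$ and $f_0=xp$. The theorem and Lemma 3 give an exact criterion.

**Corollary.** *For $f^\varepsilon=x$, the limit equation printed in [1] gives the limit of $u^\varepsilon$ if and only if, for a.e. $x$, either $\lambda(x)=l(x)$ or $G(x,\cdot)$ is constant.*

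For example, the printed equation is wrong for $l(x)=1+x$ and $G(x,y)=2+\cos(2\pi y/(1+x))$, where $\lambda=(1+x)^2$.

### A counterexample independent of our theorem

The printed statement assigns two different limits to one sequence of solutions. Choose smooth functions $\alpha,\tau:[0,1]\to[0,1]$ such that:

* $\alpha=0$ on $[0,\frac12]$ and $\alpha>0$ on $(\frac12,1]$;
* $\tau$ is nondecreasing, $\tau=0$ near $0$, and $\tau=1$ on $[\frac12,1]$.

Put
$$l^{(1)}=1,\qquad l^{(2)}(x)=\frac{x}{x+\tau(x)},\qquad G^{(i)}(x,y)=2+\alpha(x)\cos\frac{2\pi y}{l^{(i)}(x)},$$
with $l^{(2)}(0)=1$. Both sets of data are smooth and satisfy all the hypotheses, with $h'\ge1$. Both have $g=2+\alpha(x)\cos2\pi s$ and $p=2$.

Let $\varepsilon=1/k$ with $k\in\mathbb N$. Since $\tau=1$ wherever $\alpha\neq0$,
$$G^{(2)}(x,x/\varepsilon)=2+\alpha(x)\cos\big(2\pi k(x+\tau(x))\big)=G^{(1)}(x,x/\varepsilon).$$
The two domains therefore coincide, and so do the solutions $u^\varepsilon$ for $f^\varepsilon=x$.

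Suppose the printed theorem held for both sets of data, with limits $u^{(1)}$ and $u^{(2)}$. By (9), $\langle u^\varepsilon,\phi\rangle_\varepsilon\to2\int_Iu^{(i)}\phi$ for all $\phi\in C([0,1])$, so $u^{(1)}=u^{(2)}$. Lemma 3(b) would then give
$$\rho(x,1)=\rho\Big(x,\frac{x}{x+1}\Big)\qquad\text{for a.e. }x\in(\tfrac12,1),$$
contradicting Lemma 3(a). The corrected theorem is consistent here, because both descriptions have $\lambda=1$ on $(\frac12,1)$.

### Where the argument of [1] fails

If $\psi(x,y_1,y_2)=\Phi(x,y_1/l(x),y_2)$, then
$$\partial_x\psi=\partial_x\Phi-y_1\frac{l'}l\,\partial_{y_1}\psi.$$
In general this is not periodic in $y_1$, and at $y_1=x/\varepsilon$ it has size $1/\varepsilon$. The proofs of Theorems 4.11 and 5.1 in [1] treat it as bounded. The lost term produces the factor $1-xl'/l$.

Separately, Proposition 4.4 of [1] is proved there only where $h$ increases. Where $h$ decreases, Lemma 1 shows that the limiting profile is $G(x,-y_1)$. This is the reflection $\sigma$.
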